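\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Fractional Bessel Processes under a Change of Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R=|B|$ be the norm of a $d$-dimensional fractional Brownian motion with
Hurst parameter $H\neq 1/2$, and let $X$ be the divergence integral in the
It\^{o}--Tanaka decomposition of $R$. Hu and Nualart showed that $X$ is not a
fractional Brownian motion. We determine when it becomes one after a change of
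measure. On a compact interval of positive times, the increments of $X$ are
equivalent in law to those of a fractional Brownian motion if and only if
$H>1/4$ and $dH\geq 1$. The two laws are singular if and only if $H\leq 1/4$
and $d\geq 2$, and then $R$ is singular with respect to every Gaussian
process. The transition at $H=1/4$ holds for a general class of functions of
$B$, which includes the eigenvalues of a matrix fractional Brownian motion.
\end{abstract}

\section{Introduction}

Let $B=(B^{1},\ldots ,B^{d})$ be a fractional Brownian motion (fBm) in $\R^{d}$
with Hurst parameter $H\in (0,1)$. Its norm $R_{t}=|B_{t}|$ is the fractional
Bessel process. It has the decomposition
\begin{equation}
R_{t}=X_{t}+\Lambda _{t},\qquad
X_{t}=\sum_{i=1}^{d}\int_{0}^{t}\frac{B_{s}^{i}}{R_{s}}\,dB_{s}^{i},
\label{dec}
\end{equation}
where the integrals are (extended) divergences and
\[
\Lambda _{t}=H(d-1)\int_{0}^{t}\frac{s^{2H-1}}{R_{s}}\,ds\quad (d\geq 2),\qquad
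\Lambda _{t}=2H\int_{0}^{t}s^{2H-1}d\ell _{s}\quad (d=1).
\]
Here $\ell $ is the occupation density of $B$ at $0$; see \cite{ChN,GN,HN}. We
use nothing about $X$ beyond the identity $X=R-\Lambda $.

For $H=1/2$, L\'{e}vy's theorem identifies $X$ as a Brownian motion. This
reduces the local study of Bessel processes to that of linear Brownian motion,
and it makes Bessel processes of different dimensions locally equivalent in
law. Hu and Nualart \cite{HN} showed by chaos expansions that $X$ is not an fBm
when $H\neq 1/2$. Individual properties of fBm, such as the $1/H$-variation,
have been established for $X$ in ranges of the parameters \cite{GN,EN}.
Fractional versions of L\'{e}vy's characterization were given in
\cite{HNS,MV}, and the equation obtained by putting a true fBm in place of $X$
was studied in \cite{HNX,ST}. These works leave open how the law of $X$ is
related to that of fBm.

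In this paper we answer this question for all $d$ and $H\neq 1/2$. Fix
$I=[a,b]$ with $0<a<b$. Let $\lambda $ be the law of $(X_{t}-X_{a})_{t\in I}$,
and let $\nu $ be the corresponding law for a one-dimensional fBm. Theorems
\ref{one} and \ref{main} give the following classification.

\begin{itemize}
\item[(a)] \emph{If $H>1/4$ and $dH\geq 1$, then $\lambda $ and $\nu $ are
equivalent.}
\item[(b)] \emph{If $H\leq 1/4$ and $d\geq 2$, then $\lambda $ and $\nu $ are
singular.}
\item[(c)] \emph{In the remaining cases, namely $d=1$ or $1/4<H<1/d$, the law
$\nu $ is absolutely continuous with respect to $\lambda $, but not
conversely.}
\end{itemize}

In case (a), then, L\'{e}vy's theorem survives up to a density, and every
almost sure property of the increments of fBm on $I$ holds for $X$. The process
$R$ has a transition at $1/4$ as well (Theorem \ref{bessel}). For $H>1/4$, as
long as it does not vanish, it is equivalent in law to a positive
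one-dimensional fBm, whatever $d$ is. For $H\leq 1/4$, an arbitrarily short
piece of its path determines $d$.

We prove the transition for $f(B)$, where $f$ is any map whose components have
orthonormal gradients. This covers the eigenvalues of a matrix fBm, for which
Nualart and P\'{e}rez-Abreu \cite{NP} obtained a Dyson equation driven by
divergence integrals similar to $X$.

The value $1/4$ has a simple explanation. The curvature of the sphere adds a
term of order $\varepsilon ^{2H}$ to an increment of $R$ over time
$\varepsilon $, and adding an independent fBm of index $H'$ to an fBm of index
$H$ preserves the measure class exactly when $H'>H+1/4$ \cite{Ch,vZ}. Our
perturbation is neither Gaussian nor independent, so these results do not
apply. Instead we reveal $B$ frequency by frequency. This turns the whole path
of $f(B)$ into the terminal value of a martingale, whose bracket we compare
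with a deterministic one. Covariance decompositions of this kind are standard
in renormalization \cite{BBD}, and closeness to a Gaussian law is deduced from
a nearly deterministic bracket in \cite{EMZ}. Singularity is detected by the
second order term of the quadratic variation, in the spirit of the work of
Nourdin and R\'{e}veillac on weighted variations \cite{No,NR}.

Section 2 collects known facts and sets up the frequency decomposition. Section
3 treats $d=1$. Section 4 contains the results on $f(B)$, and Section 5 applies
them to $d\geq 2$.

\section{Preliminaries}

We write $\ll $, $\sim $ and $\perp $ for absolute continuity, equivalence and
singularity. Unless stated otherwise, laws are taken on $I$, and
$\Law(V;E)=P(\{V\in \cdot \}\cap E)$. The law of an $m$-dimensional fBm is
$\mu _{m}$, and $\beta $ is a two-sided one-dimensional fBm. We use the
following known results.

\begin{itemize}
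\item[(F1)] (Cameron--Martin) Let $Z$ be a centered Gaussian process and let
$h$ belong to its Cameron--Martin space. Then $\Law(Z+h)\sim \Law(Z)$, the
probability $P(Z+h\in \cA)$ is continuous in $h$, and it is at most
$C_{h,\theta }P(Z\in \cA)^{\theta }$ for $0<\theta <1$. The Cameron--Martin
space of $\beta $ contains every $h\in C_{c}(\R)$ with $h(0)=0$ and
$\int |\xi |^{1+2H}|\hat{h}(\xi )|^{2}d\xi <\infty $. In particular, since
$a>0$, adding a constant preserves the class of $\mu _{m}$.

\item[(F2)] If $dH\geq 1$, then points are polar for $B$ \cite{Ta,DMX}. If
$dH<1$, the occupation density $\ell _{t}$ at $0$ is H\"{o}lder continuous of
every order less than $1-dH$, increases only on the zero set of $B$, and is
nonconstant on $I$ with positive probability. The zero set in $I$ has Hausdorff
dimension at most $1-dH$ almost surely, with equality with positive probability
\cite{GH,Xi}.

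\item[(F3)] (Molchan \cite{Mo}) $P(\sup_{|t|\leq T}\beta _{t}\leq 1)=T^{-1+o(1)}$
as $T\to \infty $.

\item[(F4)] (Girsanov; see \cite{NO}) If $g:I\times \R\to \R$ is bounded and
Lipschitz, the solution of
$\rho _{t}=r+\beta _{t}-\beta _{a}+\int_{a}^{t}g(s,\rho _{s})ds$ is equivalent
in law to $r+\beta -\beta _{a}$.
\end{itemize}

Define $c_{H}$ by
$|t|^{2H}=c_{H}\int_{\R}|e^{it\xi }-1|^{2}|\xi |^{-1-2H}d\xi $. Let $q$ be the
square of a real even function in $C_{c}^{\infty }(-1,1)$, with $q(0)>0$ and
$\int_{0}^{1}y^{2H}q(y)dy=c_{H}$. For $u\geq 0$ set
\[
k(t)=\int_{\R}e^{it\xi }q(\xi )d\xi ,\qquad k_{u}(t)=e^{-2Hu}k(e^{u}t),\qquad
C_{u}(t)=\int_{u}^{\infty }k_{v}(t)dv.
\]
The covariance $C_{u}$ has spectral density
\begin{equation}
g_{u}(\xi )=|\xi |^{-1-2H}\int_{0}^{e^{-u}|\xi |}y^{2H}q(y)dy
\ \geq \ c\,(e^{2u}+\xi ^{2})^{-H-1/2},  \label{spec}
\end{equation}
and $g_{u}(\xi )=c_{H}|\xi |^{-1-2H}$ for $|\xi |\geq e^{u}$. We denote by
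$Z^{u}$ a centered stationary Gaussian process with $m$ independent components
of covariance $C_{u}$.

Write $k=\kappa *\kappa $ with $\kappa $ an even Schwartz function. Given an
$\R^{d}$-valued white noise $\mathcal{W}$, put
\[
Y_{t}^{u}=\int_{0}^{u}\int_{\R}e^{(1/2-H)v}\kappa (e^{v}(t-y))\,\mathcal{W}(dv,dy).
\]
We take a version that is smooth in $t$, with all $t$-derivatives continuous in
$(u,t)$. As a function of $u$ it has independent increments, and for each
component $d\langle Y_{t},Y_{s}\rangle _{u}=k_{u}(t-s)du$. The limit
$Y=Y^{\infty }$ has covariance $C_{0}$, and $Y-Y^{u}$ has covariance $C_{u}$.

Fix $\gamma \in (0,H)$, with $\gamma >1/4$ if $H>1/4$. For $h\in C^{2}(I)$ let
\[
[h]_{u}=\max_{j=1,2}e^{(\gamma -j)u}\|h^{(j)}\|_{\infty }.
\]
This seminorm decreases with $u$.

\begin{lemma}
\label{scale}
(i) Almost surely, $Y^{u}\to Y$ uniformly on $I$ and
$\sup_{u}[Y^{u}]_{u}<\infty $.

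(ii) The Cameron--Martin space $\cH_{u}$ of $Z^{u}$ on $I$ contains
$W^{2,2}(I;\R^{m})$. With $N=e^{u}$ and $C$ independent of $u$,
\[
\|h\|_{\cH_{u}}^{2}\leq C\sum_{j=0}^{2}N^{2H+1-2j}\|h^{(j)}\|_{L^{2}(I)}^{2}.
\]

(iii) $\Law(h+Z^{u})\sim \mu _{m}$ for all $u\geq 0$ and
$h\in C^{2}(I;\R^{m})$. In particular $\Law(Y)\sim \mu _{d}$.
\end{lemma}

\begin{proof}
(i) Let $n\geq 0$ be an integer and $N=e^{n}$. For $v\in [n,n+1]$ and
$j\leq 3$, the Gaussian martingale $\partial _{t}^{j}(Y_{t}^{v}-Y_{t}^{n})$ has
variance at most $CN^{2(j-H)}$. Doob's inequality and the bound
$\|h\|_{\infty }^{p}\leq CN\int_{I}(|h|^{p}+N^{-p}|h'|^{p})$ give
\[
\E\sup_{n\leq v\leq n+1}\|\partial _{t}^{j}(Y^{v}-Y^{n})\|_{\infty }^{p}
\leq CN^{1+p(j-H)},\qquad j=0,1,2.
\]
Take $p(H-\gamma )>1$. By the Borel--Cantelli lemma these norms are at most
$N^{j-\gamma }$ for all large $n$. Summing over $n$ proves (i).

(ii) By higher order reflection and a cutoff, extend $h$ to $\R$ so that
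$\|h^{(j)}\|_{L^{2}(\R)}\leq C\sum_{i\leq j}\|h^{(i)}\|_{L^{2}(I)}$ for
$j\leq 2$. We have $\|h\|_{\cH_{u}}^{2}\leq C\int |\hat{h}|^{2}/g_{u}$, and
(\ref{spec}) gives $1/g_{u}(\xi )\leq CN^{2H-3}(N^{2}+\xi ^{2})^{2}$.

(iii) Let $S$ be a Gaussian process with stationary increments, $S_{0}=0$,
whose independent components have spectral density
$c_{H}|\xi |^{-1-2H}-g_{u}(\xi )$. This density has compact support, so $S$ is
smooth. Let $\zeta $ be a standard normal vector, with $Z^{u},S,\zeta $
independent. Then $B'=Z^{u}-Z_{0}^{u}+S$ is an fBm. By (ii) and (F1), $h+Z^{u}$
is equivalent in law to $Z^{u}+S+\zeta =B'+(Z_{0}^{u}+\zeta )$. Given $B'$,
both $Z_{0}^{u}+\zeta $ and $\zeta $ have positive densities. Hence
$\Law(h+Z^{u})\sim \Law(B'+\zeta )$. The last law is equivalent to $\mu _{m}$
by (F1); only this step uses $a>0$.
\end{proof}

\section{The process $\int_{0}^{t}\mathrm{sign}(B_{s})dB_{s}$}

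When $d=1$, only the zeros of $B$ can distinguish $X$ from an fBm. For $H<1/2$
each zero is an approximate minimum of $X$. We first show that fBm has few such
points.

\begin{lemma}
\label{minima}
Let $H<1/2$. For $\nu $-almost every $w$ and all $M>0$, the set
\[
\mathcal{M}(w,M)=\{\tau \in (a,b):\ w_{t}\geq w_{\tau }-M|t-\tau |^{1/2}
\text{ for all }t\in I\}
\]
has Hausdorff dimension zero.
\end{lemma}

\begin{proof}
Fix an integer $M$, a small $\delta >0$, $\alpha \in (0,H)$ and
$\theta \in (0,1)$. Take a grid of mesh $\varepsilon =2^{-n}$ in
$[a+\delta ,b-\delta ]$. Call a grid point $t$ marked if
\[
\beta _{t+r}-\beta _{t}+M|r|^{1/2}\geq -\varepsilon ^{\alpha }
\quad \text{for all }|r|\leq \delta .
\]
The paths of $\beta $ are H\"{o}lder continuous of some order larger than
$\alpha $. So for large $n$ every point of
$\mathcal{M}(\beta ,M)\cap [a+\delta ,b-\delta ]$ is within $\varepsilon $ of a
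marked point.

The function $|r|^{1/2}$, multiplied by a smooth cutoff, has Fourier transform
$O(|\xi |^{-3/2})$. Since $H<1/2$, it belongs to the Cameron--Martin space of
$\beta $. By (F1), (F3) and scaling, a given point is marked with probability
at most
\[
C\,P\Big(\inf_{|r|\leq \delta }\beta _{r}\geq -\varepsilon ^{\alpha }\Big)^{\theta }
=\varepsilon ^{\theta \alpha /H+o(1)}.
\]
By Markov's inequality and the Borel--Cantelli lemma, there are almost surely
at most $\varepsilon ^{-1+\theta \alpha /H+o(1)}$ marked points. The dimension
is therefore at most $1-\theta \alpha /H$. Let $\theta \to 1$, $\alpha \to H$
and $\delta \to 0$.
\end{proof}

\begin{theorem}
\label{one}
If $d=1$ and $H\neq 1/2$, then $\nu \ll \lambda $ and $\lambda \not\ll \nu $.
\end{theorem}

\begin{proof}
On the event that $B>0$ on $I$ we have $X-X_{a}=B-B_{a}$. By (F1) this event
has positive conditional probability given $(B_{t}-B_{a})_{t\in I}$. Hence
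$\nu \ll \lambda $.

Let $H<1/2$. By (F2), $\Lambda $ is $1/2$-H\"{o}lder on $I$, with a random
constant $M$. If $B_{\tau }=0$, then
\begin{equation}
X_{t}-X_{\tau }=R_{t}-(\Lambda _{t}-\Lambda _{\tau })\geq -M|t-\tau |^{1/2}.
\label{zero}
\end{equation}
So $\mathcal{M}(X,M)$ contains the zeros of $B$ in $(a,b)$, and has positive
dimension with positive probability. Lemma \ref{minima} gives
$\lambda \not\ll \nu $.

Let $H>1/2$ and suppose that $\lambda \ll \nu $. Then $X$, and hence
$\Lambda =R-X$, is $1/2$-H\"{o}lder on $I$. Thus $d\Lambda $ gives no mass to
the zero set, whose dimension is at most $1-H<1/2$. So $\ell $ is almost surely
constant on $I$, contrary to (F2).
\end{proof}

\section{The process $f(B_{t})$}

In this section $f:\R^{d}\to \R^{m}$ is continuous. On an open set $U$ it is
assumed to be smooth and to satisfy
\begin{equation}
\langle \nabla f^{i},\nabla f^{j}\rangle =\delta _{ij},\qquad 1\leq i,j\leq m.
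\label{sub}
\end{equation}
For $H=1/2$ this is the condition under which the martingale part of $f(B)$ is
a Brownian motion. Matrices and tensors carry the Hilbert--Schmidt norm, and we
put $T_{f}=\sum_{i,p,r}\partial _{r}f^{i}\,\partial _{r}\partial _{p}^{2}f^{i}$.
The next lemma contains the flat cases of the formulas of O'Neill \cite{ON} and
Bochner.

\begin{lemma}
\label{geom}
On $U$ we have $D^{2}f^{i}\,\nabla f^{j}=0$ for all $i,j$, and
$T_{f}=-|D^{2}f|^{2}$.
\end{lemma}

\begin{proof}
Write $e_{i}=\nabla f^{i}$ and $S_{i}=D^{2}f^{i}$. Differentiating (\ref{sub})
once gives $S_{i}e_{j}=-S_{j}e_{i}$. Differentiating twice gives
\[
D^{3}f^{i}[e_{j},y,z]+D^{3}f^{j}[e_{i},y,z]
+\langle S_{i}y,S_{j}z\rangle +\langle S_{j}y,S_{i}z\rangle =0.
\]
For $i=j$ we get $S_{i}e_{i}=0$ and $D^{3}f^{i}[e_{i},y,y]=-|S_{i}y|^{2}$,
whose trace gives the second claim. With $y=e_{i}$ and $z=e_{j}$ the display
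now reads $-3|S_{i}e_{j}|^{2}=0$.
\end{proof}

The following estimate is the main step. It says that, once enough low
frequencies of $Y$ are known, $f(Y)$ is close to a Gaussian process in total
variation.

\begin{proposition}
\label{tv}
Let $H>1/4$, let $L\subset U$ be compact, and let $A>0$. Suppose that
$f\in C_{c}^{\infty }(\R^{d};\R^{m})$, and set
$f_{u}(x)=\E f(x+Y_{t}-Y_{t}^{u})$, which does not depend on $t$. Then, as
$u\to \infty $,
\[
P\big(f(h+Y-Y^{u})\in \cA\big)-P\big(f_{u}(h)+Z^{u}\in \cA\big)\longrightarrow 0,
\]
uniformly over Borel sets $\cA\subset C(I;\R^{m})$ and paths
$h\in C^{2}(I;\R^{d})$ with $h(I)\subset L$ and $[h]_{u}\leq A$.
\end{proposition}

\begin{proof}
For $v\geq u$ let $W^{v}=h+Y^{v}-Y^{u}$ and $M_{t}^{v}=f_{v}(W_{t}^{v})$. For
each $t$, $M_{t}^{v}$ is a bounded martingale in $v$, with terminal value
$f(h_{t}+Y_{t}-Y_{t}^{u})$ and differential $Df_{v}(W_{t}^{v})dY_{t}^{v}$. Its
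matrix of brackets is
\[
d\langle M_{t},M_{s}\rangle _{v}=\big(k_{v}(t-s)\Id+\Gamma _{v}(t,s)\big)dv,
\]
where
\[
\Gamma _{v}(t,s)=k_{v}(t-s)G_{v}(W_{t}^{v},W_{s}^{v}),\qquad
G_{v}(x,y)=Df_{v}(x)Df_{v}(y)^{T}-\Id.
\]
Choose $0<\delta <\mathrm{dist}(L,U^{c})$ and $A'>0$, and define
\[
\tau =\inf \{v\geq u:\ \|Y^{v}-Y^{u}\|_{\infty }\geq \delta \ \text{ or }\
[Y^{v}-Y^{u}]_{v}\geq A'\}.
\]
This stopping time does not depend on $h$. By Lemma \ref{scale}(i),
\begin{equation}
\lim_{A'\to \infty }\limsup_{u\to \infty }P(\tau <\infty )=0.  \label{stop}
\end{equation}
Constants below may depend on $A$ and $A'$, but not on $u$, $v$ or $h$.

\emph{Step 1: the size of $\Gamma _{v}$.} Let $u\leq v\leq \tau $, and write
$N=e^{v}$ and $z=1+N|t-s|$. The path $W^{v}$ stays in $U$ and
$[W^{v}]_{v}\leq A+A'$. In particular $|W_{t}^{v}-W_{s}^{v}|\leq CN^{-\gamma }z$.

By (\ref{sub}) and Lemma \ref{geom}, the function $G(x,y)=Df(x)Df(y)^{T}-\Id$
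vanishes together with its gradient at $(x,x)$, for $x\in U$. Since
$C_{v}(0)=O(N^{-2H})$, we have $G_{v}-G=O(N^{-2H})$ in $C^{1}$. The derivatives
of $G_{v}$ of each order are bounded uniformly in $v$. Hence, at the point
$(W_{t}^{v},W_{s}^{v})$,
\[
|G_{v}|\leq CN^{-2\gamma }z^{2},\qquad |\nabla G_{v}|\leq CN^{-\gamma }z.
\]
Let $0\leq i,j\leq 2$. By the chain rule,
$N^{-i-j}\partial _{t}^{i}\partial _{s}^{j}[G_{v}(W_{t}^{v},W_{s}^{v})]$ is a
sum of terms made of a derivative of $G_{v}$ of some order $l$ and of $l$
factors $N^{-r}\partial ^{r}W^{v}$ with $r\in \{1,2\}$. Each such factor is
$O(N^{-\gamma })$. In each of the cases $l=0$, $l=1$ and $l\geq 2$, the term is
therefore at most $CN^{-2\gamma }z^{2}$. As $k$ is a Schwartz function,
$|k_{v}^{(l)}(t-s)|\leq CN^{l-2H}z^{-3}$ for $l\leq 4$. It follows that
\[
N^{-i-j}|\partial _{t}^{i}\partial _{s}^{j}\Gamma _{v}(t,s)|
\leq CN^{-2H-2\gamma }z^{-1}.
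\]
Now take the tensor square of the embedding in Lemma \ref{scale}(ii). Since
$\int_{I}\int_{I}z^{-2}dtds\leq C/N$, we obtain
\begin{equation}
\|\Gamma _{v}\|_{\cH_{v}\otimes \cH_{v}}\leq CN^{2H+1}\sum_{i,j=0}^{2}
N^{-i-j}\|\partial _{t}^{i}\partial _{s}^{j}\Gamma _{v}\|_{L^{2}(I^{2})}
\leq CN^{1/2-2\gamma }.  \label{hs}
\end{equation}

\emph{Step 2: interpolation.} Let $F(w)=\varphi (w_{t_{1}},\ldots ,w_{t_{n}})$,
where $\varphi $ is smooth with bounded derivatives and $|\varphi |\leq 1$. Put
$\Phi (v,w)=\E F(w+Z^{v})$, and write $\partial _{p,i}$ for the derivative in
$w_{t_{p}}^{i}$. Because $\partial _{v}C_{v}=-k_{v}$,
\[
\partial _{v}\Phi +\frac{1}{2}\sum_{p,r,i}k_{v}(t_{p}-t_{r})\,
\partial _{p,i}\partial _{r,i}\Phi =0.
\]
By It\^{o}'s formula, the drift of $\Phi (v,M^{v})$ is thus
\[
\frac{1}{2}\sum_{p,r,i,j}\Gamma _{v}^{ij}(t_{p},t_{r})\,
\partial _{p,i}\partial _{r,j}\Phi (v,M^{v}).
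\]
Let $I_{2}$ be the double Wiener integral with respect to $Z^{v}$. For every
fixed path $w$ and symmetric $\Gamma \in \cH_{v}\otimes \cH_{v}$, Gaussian
integration by parts gives
\[
\Big|\sum_{p,r,i,j}\Gamma ^{ij}(t_{p},t_{r})\,\partial _{p,i}\partial _{r,j}\Phi (v,w)\Big|
=\big|\E[F(w+Z^{v})I_{2}(\Gamma )]\big|
\leq \sqrt{2}\,\|\Gamma \|_{\cH_{v}\otimes \cH_{v}}.
\]
By (\ref{hs}), the drift before time $\tau $ is at most $Ce^{(1/2-2\gamma )v}$
in absolute value, with $C$ independent of $F$. This is integrable in $v$
because $\gamma >1/4$. On $\{\tau =\infty \}$ we have
$\Phi (v,M^{v})\to F(M^{\infty })$. Optional stopping now yields
\[
\big|\E F(M^{\infty })-\E F(f_{u}(h)+Z^{u})\big|
\leq Ce^{(1/2-2\gamma )u}+2P(\tau <\infty ).
\]
The supremum of the left side over $F$ is the total variation norm of the
difference of the two laws. We conclude by (\ref{stop}).
\end{proof}

\begin{theorem}
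\label{ac}
If $H>1/4$, then $\Law(f(B);B(I)\subset U)\ll \mu _{m}$. Suppose in addition
that there is a smooth map $\iota $ from the open set $V=f(U)$ to $U$ with
$f\circ \iota =\mathrm{id}$. Then $\Law(f(B);B(I)\subset U)$ is equivalent to
the restriction of $\mu _{m}$ to $C(I;V)$.
\end{theorem}

\begin{proof}
By Lemma \ref{scale}(iii) we may replace $B$ by $Y$. Once a compact set
$L\subset U$ has been chosen, we modify $f$ outside a neighborhood of $L$ so
that it lies in $C_{c}^{\infty }$. Proposition \ref{tv} then applies, with that
neighborhood in the role of $U$. Let $u$ run through the positive integers, and
for a Borel set $\cA$ put
\[
p_{u}(h)=P(f(h+Y-Y^{u})\in \cA),\qquad \pi _{u}(z)=P(z+Z^{u}\in \cA).
\]

Suppose that $\mu _{m}(\cA)=0$, and fix $L$. By Lemma \ref{scale}(iii),
$\pi _{u}$ vanishes on $C^{2}$ paths. On the event
$\{Y(I)\subset \mathrm{int}\,L\}$, Lemma \ref{scale}(i) and Proposition
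\ref{tv} therefore give $p_{u}(Y^{u})\to 0$ almost surely. On the other hand
$p_{u}(Y^{u})=P(f(Y)\in \cA\mid Y^{v},v\leq u)$ converges almost surely to
$\mathbf{1}_{\cA}(f(Y))$. So $f(Y)\notin \cA$ almost surely on this event.
Exhausting $U$ by compact sets proves the first claim.

Now let $\cA\subset C(I;V)$ with $\mu _{m}(\cA)>0$. If $\tilde{Y}$ is the
$m$-dimensional version of $Y$, then
$\pi _{u}(\tilde{Y}^{u})\to \mathbf{1}_{\cA}(\tilde{Y})$ almost surely. By
choosing one sample point we find deterministic $C^{2}$ paths $z_{u}$,
converging uniformly to some $z\in C(I;V)$, such that
\[
\sup_{u}[z_{u}]_{u}<\infty ,\qquad \pi _{u}(z_{u})\to 1.
\]
We lift these paths to $\R^{d}$. Take $\chi \in C_{c}^{\infty }(V)$ equal to
$1$ near $z(I)$, and take $L$ with
$\iota (\mathrm{supp}\,\chi )\subset \mathrm{int}\,L$. Set
$\Theta _{u}=\mathrm{id}+\chi \,(f_{u}\circ \iota -\mathrm{id})$. Then
$\Theta _{u}-\mathrm{id}\to 0$ in $C^{2}(\R^{m})$. For large $u$, $\Theta _{u}$
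is thus a diffeomorphism, and the first two derivatives of its inverse are
bounded uniformly in $u$. For large $u$ the paths
$h_{u}=\iota (\Theta _{u}^{-1}(z_{u}))$ are well defined and satisfy
$f_{u}(h_{u})=z_{u}$. They converge uniformly to $\iota (z)$, and $[h_{u}]_{u}$
is bounded by the chain rule.

The map $h\mapsto \pi _{u}(f_{u}(h))$ is continuous on $C^{2}(I;\R^{d})$, by
(F1) and Lemma \ref{scale}(ii). So there are $A,\delta >0$ such that, for all
large $u$, $h_{u}$ has an open neighborhood $O_{u}$ in $C^{2}$ on which
\[
\pi _{u}(f_{u}(h))>3/4,\qquad [h]_{u}\leq A,\qquad
\mathrm{dist}(h(I),L^{c})\geq \delta .
\]
By Proposition \ref{tv} and Lemma \ref{scale}(i), we can fix $u$ so large that
\[
P\big(f(h+Y-Y^{u})\in \cA,\ (h+Y-Y^{u})(I)\subset L\big)\geq 1/2
\quad \text{for all }h\in O_{u}.
\]
By independence, $P(f(Y)\in \cA,\,Y(I)\subset L)\geq \frac{1}{2}P(Y^{u}\in O_{u})$.

It remains to see that $Y^{u}$ has full support in $C^{2}(I;\R^{d})$. Its
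support is a closed subspace. A continuous linear functional vanishing on it is
a compactly supported distribution $T$ with
$\int |\hat{T}|^{2}(g_{0}-g_{u})d\xi =0$. Since $g_{0}>g_{u}$ near the origin
and $\hat{T}$ is entire, $T=0$.
\end{proof}

We turn to $H\leq 1/4$. Let $J\subset I$ be a compact interval, divided by
points $t_{0}<\cdots <t_{n}$ into steps of length $\varepsilon =|J|/n$. Put
$\sigma ^{2}=2(C_{0}(0)-C_{0}(\varepsilon ))$ and, for $w\in C(I;\R^{m})$,
\[
Q_{n}(w)=\frac{1}{n\sigma ^{4}}\sum_{j=0}^{n-1}
\big(|w_{t_{j+1}}-w_{t_{j}}|^{2}-m\sigma ^{2}\big).
\]
By (\ref{spec}), $2(C_{0}(0)-C_{0}(t))-|t|^{2H}$ is smooth, even and zero at
$0$. Hence $\sigma ^{2}/\varepsilon ^{2H}\to 1$, and $n\sigma ^{4}$ is bounded
away from zero when $H\leq 1/4$.

\begin{proposition}
\label{qv}
Let $H\leq 1/4$ and let $L\subset U$ be compact. There are finite convex
combinations $\tilde{Q}_{n}$ of $Q_{n},Q_{n+1},\ldots $ such that, almost
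surely on $\{B(J)\subset L\}$,
\[
\lim_{n\to \infty }\tilde{Q}_{n}(f(B))=-\frac{1}{4|J|}\int_{J}|D^{2}f(B_{t})|^{2}dt.
\]
One sequence $\tilde{Q}_{n}$ can be used for any two given pairs $(f,L)$ with
the same $m$, even if their dimensions $d$ differ.
\end{proposition}

\begin{proof}
Again we replace $B$ by $Y$ and assume that $f\in C_{c}^{\infty }$. Write
$\Delta _{j}=Y_{t_{j+1}}-Y_{t_{j}}$ and
$\bar{Y}_{j}=(Y_{t_{j+1}}+Y_{t_{j}})/2$. We claim that
\[
V_{n}=\frac{1}{n\sigma ^{4}}\sum_{j}\Big(|f(Y_{t_{j+1}})-f(Y_{t_{j}})|^{2}
-\sigma ^{2}|Df(\bar{Y}_{j})|^{2}\Big)
\]
converges weakly in $L^{2}(\Omega )$ to
$V_{\infty }=\frac{1}{4|J|}\int_{J}T_{f}(Y_{t})dt$.

This claim suffices. By Mazur's lemma, convex combinations of the tails of
$(V_{n})$ converge in $L^{2}$, and a subsequence of them converges almost
surely. For two maps, apply the lemma in the product of the two $L^{2}$ spaces.
On $\{Y(J)\subset L\}$ we have $V_{n}=Q_{n}(f(Y))$ for all large $n$, and Lemma
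\ref{geom} identifies the limit.

To prove the claim, put $r_{jl}=1+|j-l|$. By stationarity, $\Delta _{j}$ is
independent of $\bar{Y}_{j}$. Taking first and second differences of $C_{0}$
gives, for each component and $t\in J$,
\begin{equation}
\begin{gathered}
|\E\Delta _{j}\Delta _{l}|\leq C\sigma ^{2}r_{jl}^{2H-2},\qquad
|\E\Delta _{j}\bar{Y}_{l}|\leq C\sigma ^{2}r_{jl}^{2H-1},\\
|\E\Delta _{j}Y_{t}|\leq C\sigma ^{2}(1+|t-t_{j}|/\varepsilon )^{2H-1}.
\end{gathered}
\label{cov}
\end{equation}
Taylor's formula at the midpoint gives
\[
|f(x+y/2)-f(x-y/2)|^{2}=|Df(x)y|^{2}+\psi (x,y)+O(|y|^{6}),
\]
where $\psi (x,y)=\frac{1}{12}\langle Df(x)y,D^{3}f(x)[y,y,y]\rangle $. The
remainder contributes $O(\sigma ^{2})$ to $V_{n}$ in $L^{2}$.

The term $\psi $ contributes $n^{-1}\sum_{j}\psi (\bar{Y}_{j},\Delta _{j}/\sigma )$,
which is bounded in $L^{4}$. By (\ref{cov}) and Wick's formula, the average of
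any monomial in $\Delta _{j}/\sigma $, over the $t_{j}$ in a fixed subinterval,
converges in $L^{2}$ to its mean. For a standard normal vector $\zeta $ we have
$\E\psi (x,\zeta )=T_{f}(x)/4$. Freezing the bounded continuous coefficients of
$\psi $ on short subintervals, we see that this contribution tends to
$V_{\infty }$ in probability, and hence in $L^{2}$.

What is left is $A_{n}=(n\sigma ^{4})^{-1}\sum_{j}\eta _{j}$, where
\[
\eta _{j}=\sum_{p,r}\Pi _{pr}(\bar{Y}_{j})
(\Delta _{j}^{p}\Delta _{j}^{r}-\sigma ^{2}\delta _{pr}),\qquad \Pi =Df^{T}Df.
\]
Let $D_{j}^{p}$ be the Malliavin derivative in the direction of
$\Delta _{j}^{p}$, so that $D_{j}^{p}Y_{t}=\E[\Delta _{j}^{p}Y_{t}]$. Since
$D_{j}^{p}\bar{Y}_{j}=0$, two integrations by parts give
\begin{equation}
\E[F\eta _{j}]=\sum_{p,r}\E\big[\Pi _{pr}(\bar{Y}_{j})D_{j}^{p}D_{j}^{r}F\big]
\label{ibp}
\end{equation}
for smooth cylindrical $F$. Take $F=\eta _{l}$. The product rule and
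(\ref{cov}) yield
\[
|\E\eta _{l}\eta _{j}|\leq C\sigma ^{4}\big(r_{jl}^{4H-4}+\sigma r_{jl}^{4H-3}
+\sigma ^{2}r_{jl}^{4H-2}\big)
\leq C\sigma ^{4}\big(r_{jl}^{-2}+\sigma ^{2}r_{jl}^{-1}\big).
\]
Hence $\E A_{n}^{2}\leq C(1+\sigma ^{2}\log n)/(n\sigma ^{4})\leq C$. Next let
$F$ be a smooth compactly supported function of finitely many $Y_{t}$,
$t\in J$. Then (\ref{ibp}) and (\ref{cov}) give
\[
|\E[FA_{n}]|\leq \frac{C_{F}}{n}\sum_{l=1}^{n}l^{4H-2}\longrightarrow 0.
\]
Such $F$ are dense in the $L^{2}$ space generated by $(Y_{t})_{t\in J}$. So
$A_{n}\to 0$ weakly, and the claim follows.
\end{proof}

\begin{theorem}
\label{sing}
Let $H\leq 1/4$, and let $E$ be the event that $B_{t}\in U$ and
$D^{2}f(B_{t})\neq 0$ for some $t\in I$. Then $\Law(f(B);E)\perp \mu _{m}$.
\end{theorem}

\begin{proof}
The event $E$ is a countable union of events $\{B(J)\subset L\}$ with
$D^{2}f\neq 0$ on $L$. Fix one of them and a closed ball $L'\subset \R^{m}$.
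Apply Proposition \ref{qv} to $(f,L)$ and $(\mathrm{id},L')$. The limit of
$\tilde{Q}_{n}$ is negative for the first pair and zero for the second. Thus
$\Law(f(B);B(J)\subset L)$ is singular with respect to the restriction of
$\mu _{m}$ to $C(I;L')$. Take countable unions.
\end{proof}

\begin{corollary}
Let $B$ be a standard fBm in the space of real symmetric, or Hermitian,
$m\times m$ matrices, $m\geq 2$, with inner product $\mathrm{tr}(xy)$. Consider
its ordered eigenvalues on $I$. If $H>1/4$, their law restricted to the event
of no collision is equivalent to the law of $m$ independent fBms restricted to
the event that they stay strictly in that order. If $H\leq 1/4$, their law is
singular with respect to $\mu _{m}$.
\end{corollary}

\begin{proof}
Let $f^{1}\geq \cdots \geq f^{m}$ be the eigenvalues, and let $U$ be the set of
matrices with simple spectrum. Then $B_{a}\in U$ almost surely. On $U$, the
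gradient of $f^{i}$ is the $i$th spectral projection, so (\ref{sub}) holds. The
diagonal matrices provide $\iota $. In an eigenbasis, adding $s$ to the entries
$(1,2)$ and $(2,1)$ changes $f^{1}$ by $s^{2}/(f^{1}-f^{2})+O(s^{4})$. So
$D^{2}f\neq 0$ on $U$. Apply Theorems \ref{ac} and \ref{sing}.
\end{proof}

\section{Dimension $d\geq 2$}

We now take $f(x)=|x|$, $U=\R^{d}\setminus \{0\}$ and
$\iota (r)=(r,0,\ldots ,0)$. Then $|D^{2}f(x)|^{2}=(d-1)|x|^{-2}$. Let $E$ be
the event that $R>0$ on $I$.

\begin{theorem}
\label{bessel}
Let $d\geq 2$.

(i) If $H>1/4$, then $\Law(R;E)$ is equivalent to the restriction of $\mu _{1}$
to positive paths.

(ii) If $H\leq 1/4$, then the laws of $R$ for different values of $d$ are
mutually singular. Each of them is singular with respect to every Gaussian
measure on $C(I)$.
\end{theorem}

\begin{proof}
Part (i) is Theorem \ref{ac}. For (ii), let $J=[a,a+1/l]$ for a large integer
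$l$, and let $E_{l}$ be the event that $1/l\leq R\leq l$ on $J$. These events
increase to an event of probability one. By Proposition \ref{qv},
$\Law(R;E_{l})$ is carried by
\begin{equation}
\cA=\Big\{w:\ w>0\text{ on }J,\quad
\tilde{Q}_{n}(w)\to -\frac{d-1}{4|J|}\int_{J}w_{t}^{-2}dt\Big\}.  \label{carrier}
\end{equation}
For two dimensions we may use the same $\tilde{Q}_{n}$, and the two sets $\cA$
are then disjoint. Letting $l\to \infty $ proves the first assertion.

Consider a Gaussian measure on $C(I)$. If $w_{a}$ is deterministic under it,
singularity holds because $R_{a}$ has no atoms. Otherwise it is the law of
$w'+\zeta h$, where $h$ is a deterministic continuous path with $h_{a}\neq 0$,
and $\zeta $ is standard normal and independent of $w'$. Suppose that it
charges $\cA$. Then, for some path $w'$, the set $\{s:w'+sh\in \cA\}$ has
positive Lebesgue measure. The functions $s\mapsto \tilde{Q}_{n}(w'+sh)$ are
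polynomials of degree at most two. They converge at three points, so their
limit is such a polynomial. By analyticity,
$s\mapsto \int_{J}(w'+sh)^{-2}dt$ is a polynomial of degree at most two on the
open interval where $w'+sh>0$ on $J$. But its fourth derivative is
$120\int_{J}h^{4}(w'+sh)^{-6}dt>0$. So $\cA$ is a null set for every $l$.
\end{proof}

We can now complete the classification announced in the introduction.

\begin{theorem}
\label{main}
Let $d\geq 2$.

(i) If $H>1/4$ and $dH\geq 1$, then $\lambda \sim \nu $.

(ii) If $1/4<H<1/d$, then $\nu \ll \lambda $ and $\lambda \not\ll \nu $.

(iii) If $H\leq 1/4$, then $\lambda \perp \nu $.
\end{theorem}

\begin{proof}
We first show that, for $H>1/4$,
\begin{equation}
\Law(X-X_{a};E)\sim \nu .  \label{onE}
\end{equation}
For $n\geq 1$ define
\[
\Psi _{n}(\rho )_{t}=\rho _{t}-\rho _{a}
-H(d-1)\int_{a}^{t}\frac{s^{2H-1}}{\rho _{s}\vee (1/n)}\,ds.
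\]
On $\{\min_{I}R>1/n\}$ we have $X-X_{a}=\Psi _{n}(R)$. For a path $w$ with
$w_{a}=0$, let $\rho ^{r}(w)$ be the unique solution of $\Psi _{n}(\rho )=w$
with $\rho _{a}=r$. By (F1) and (F4), $\mu _{1}$ is equivalent to the image of
$dr\otimes \nu (dw)$ under $(r,w)\mapsto \rho ^{r}(w)$. By Theorem
\ref{bessel}(i), it follows that $P(X-X_{a}\in \cA,\ \min_{I}R>1/n)=0$ if and
only if
\[
\int_{\R}\nu \big(w\in \cA:\ \min_{I}\rho ^{r}(w)>1/n\big)\,dr=0.
\]
Since $\rho ^{r}(w)\geq r-\|w\|_{\infty }$, this holds if and only if
$\nu (\cA)=0$. Taking the union over $n$ proves (\ref{onE}).

If $dH\geq 1$, then $P(E)=1$ by (F2), and (i) follows.

In case (ii), (\ref{onE}) gives $\nu \ll \lambda $. Note that $H<1/2$ here. By
the moving average representation of fBm, the conditional law of $B_{t}$ given
$(B_{r})_{r\leq s}$ is an isotropic Gaussian law with variance at least
$c(t-s)^{2H}$. As $d\geq 2$, this gives
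$\E[R_{t}^{-1}\mid B_{r},r\leq s]\leq C(t-s)^{-H}$. By successive conditioning,
\[
\E\Big(\int_{s}^{t}R_{r}^{-1}dr\Big)^{p}\leq p!\,C^{p}(t-s)^{p(1-H)},
\qquad p=1,2,\ldots
\]
By Kolmogorov's criterion, $\Lambda $ is $1/2$-H\"{o}lder on $I$. So
(\ref{zero}) holds at every zero of $B$ in $I$. By (F2) these zeros form a set
of positive dimension with positive probability, and Lemma \ref{minima} gives
$\lambda \not\ll \nu $.

For (iii), take $J$ and $E_{l}$ as in the preceding proof. On $E_{l}$ the path
$\Lambda $ is Lipschitz on $J$. Since $n\sigma ^{4}$ is bounded away from zero,
\[
|Q_{n}(X)-Q_{n}(R)|\leq C\big(\max_{j}|R_{t_{j+1}}-R_{t_{j}}|+\varepsilon \big)
\longrightarrow 0.
\]
Hence $\tilde{Q}_{n}(X-X_{a})$ has a negative limit on $E_{l}$, by
(\ref{carrier}). By Proposition \ref{qv}, the sequence $\tilde{Q}_{n}$ can be
chosen so that also $\tilde{Q}_{n}(\beta -\beta _{a})\to 0$ almost surely on
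$\{\sup_{I}|\beta |\leq l\}$. Let $l\to \infty $.
\end{proof}

Finally, started away from the origin, the fractional Bessel process is driven
by a true fBm in its own filtration. Let $K_{H}$ be the usual Volterra kernel,
for which $\int_{0}^{t}K_{H}(t,s)dW_{s}$ is an fBm with the same filtration as
the Brownian motion $W$ (see \cite{NO}).

\begin{corollary}
Let $d\geq 2$, $x\neq 0$ and $T>0$. If $H>1/4$ and $dH\geq 1$, then in the
filtration of $|x+B|$ there are a Brownian motion $W$ and a progressive process
$\phi $, with $\int_{0}^{T}\phi _{s}^{2}ds<\infty $ almost surely, such that
\[
|x+B_{t}|=|x|+\int_{0}^{t}K_{H}(t,s)dW_{s}+\int_{0}^{t}K_{H}(t,s)\phi _{s}ds,
\qquad t\leq T.
\]
If $H\leq 1/4$, there is no such representation in any filtration.
\end{corollary}

\begin{proof}
Let $P_{r}$ and $\nu _{r}$ be the laws on $[0,T]$ of $|x+B|$ with $|x|=r$, and
of $r+\beta $. By the classical Girsanov theorem, $P_{r}\ll \nu _{r}$ implies
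the representation in the natural filtration. Conversely, a representation in
any filtration implies $P_{r}\ll \nu _{r}$, because $W+\int \phi \,ds$ is
absolutely continuous in law with respect to Brownian motion. For $H\leq 1/4$
this is excluded by (F1) and Theorem \ref{bessel}(ii), applied on $[T/2,T]$.

Let $H>1/4$ and $dH\geq 1$. The proof of Lemma \ref{scale}(iii) shows that
Theorem \ref{ac} holds on $[0,T]$ if each fBm is given an independent standard
normal initial value. By (F2) the origin is not hit. Conditioning on the
initial radius, we find that for almost every $r>0$ we have
$P_{r}\ll \nu _{r}$ on $[0,T]$ for all integers $T$. Scaling extends this from
one such $r$ to all $r>0$ and $T>0$.
\end{proof}

\end{document}
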